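# Transition from deflagration to detonation in a porous medium: small diffusion and large time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Sivashinsky's model of combustion in a hydraulically resistant porous medium, in which heat and fuel diffuse much more slowly than pressure, in a ratio $\varepsilon$. The model is meant to account for the spontaneous transition from a slow flame to a fast, pressure-driven wave. We prove that this transition takes place. For Arrhenius kinetics with a low ignition cut-off, and for every Lewis number, a spark of size $\sqrt\varepsilon$ produces a flame that moves at speed of order $\sqrt\varepsilon$ until a time of order exactly $1/\varepsilon$, and at speed of order $1$ for ever after. For general ignition kinetics and Lewis numbers at least $1$, we show that burning rates of order $1$ appear by time $O(1/\varepsilon)$. For the usual values of the parameters, this covers all the ignition temperatures for which a detonation wave exists.

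## 1 Introduction, statement of the problem

### 1.1 The model and the question

We study, for $t>0$ and $x\in\mathbb R$, the system

$$
\begin{aligned}
T_t-(1-\gamma^{-1})P_t&=\varepsilon T_{xx}+YF(T),\\
P_t-T_t&=P_{xx},\\
Y_t&=\varepsilon\,\mathrm{Le}^{-1}Y_{xx}-\gamma YF(T).
\end{aligned}\tag{1.1}
$$

Here $T$, $P$ and $Y$ are the temperature, the pressure and the concentration of fuel. The number $\gamma>1$ is the ratio of specific heats, $\mathrm{Le}>0$ is the Lewis number, and $\varepsilon>0$ is small. The function $F$ is bounded and nondecreasing. For some $\theta>0$, the ignition temperature, it vanishes on $(-\infty,\theta]$ and is positive on $(\theta,\infty)$.

Combustion is started by a spark whose size is comparable to the thickness of a flame:

$$
P(0,x)=0,\qquad Y(0,x)=1,\qquad T(0,x)=T_0(x):=\varphi\Big(\frac{x}{\ell\sqrt\varepsilon}\Big).\tag{1.2}
$$

The profile $\varphi\ge0$ is $C^2$, compactly supported, even, and nonincreasing on $\mathbb R_+$. We assume that $\varphi(\xi_0)=\theta$ and $\varphi'(\xi_0)<0$ for some $\xi_0>0$. The number $\ell$ will be large, but independent of $\varepsilon$.

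Since $F$ may jump, we specify what a solution is. It is a continuous triple, bounded on bounded time intervals, that solves (1.1) in the sense of distributions with $\gamma YF(T)$ replaced by

$$
\omega=qY,\qquad \gamma F(T^-)\le q\le\gamma F(T^+).
$$

A flame carried by thermal diffusion has speed of order $\sqrt\varepsilon$. We ask whether it ends up moving at a speed independent of $\varepsilon$, and how long this takes.

### 1.2 Motivation

System (1.1) is due to Brailovsky, Goldshtein, Shreiber and Sivashinsky [2]. The second equation combines the conservation of mass with Darcy's law, and realistic values of $\varepsilon$ lie between $10^{-5}$ and $10^{-2}$; see [20].

The model has two modes of propagation. In a *deflagration*, the fresh gas is ignited by heat conduction. In a *subsonic detonation*, it is ignited by compression, and the speed does not vanish with $\varepsilon$. The passage from the first mode to the second is one of the central problems of combustion theory. Hydraulic resistance was proposed as a mechanism for it in [3], and describing it is a main purpose of (1.1); see [11, 20]. To our knowledge, the evidence that the solutions of (1.1) undergo the transition has so far been numerical or formal.

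### 1.3 The expected scenario

The following computation is heuristic, and is not used in the proofs. For the pressure, a slow flame is a point source of strength $\sqrt\varepsilon$. The pressure near the flame should therefore grow like $\sqrt{\varepsilon t}$, and it heats the fresh gas to the temperature $(1-\gamma^{-1})P$. At times of order $1/\varepsilon$, this should be enough to ignite the gas without any conduction.

Two things have to be proved: that this runaway occurs, and that the resulting wave does not die out. The second is the more delicate, because (1.1) has no comparison principle.

## 2 Main results, discussion

### 2.1 Arrhenius kinetics with a cut-off

We first assume that

$$
\gamma F(T)=g(T)\mathbf 1_{T>\theta},\qquad g \text{ bounded, Lipschitz and nondecreasing on }\mathbb R_+,\quad g(0)>0.\tag{2.1}
$$

This includes stepwise kinetics. It also includes the usual reaction rate for (1.1) (see [8, 9]), namely

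$$
F(T)=\exp\Big(\beta\,\frac{T-1+\gamma^{-1}}{\alpha+(1-\alpha)T}\Big)\mathbf 1_{T>\theta},\qquad \beta>0,\quad 0<\alpha<1.
$$

**Theorem 2.1.** *Let $\gamma>1$, $\mathrm{Le}>0$ and $g$ be given. There is $\theta_0>0$ with the following property. Let $0<\theta<\theta_0$, let $\varphi$ be as in Section 1.1, and let $\ell$ be large enough. Then there are $c,C>0$ such that, for all small $\varepsilon$, problem (1.1)–(1.2) has a unique global solution. It satisfies*

$$
\{x:\ T(t,x)>\theta\}=(-X(t),X(t))
$$

*with $X$ continuous and nondecreasing, and $Y(t+r,x)\le Ce^{-cr}$ for $|x|<X(t)$ and $r\ge0$. Moreover, there is a time $t_\varepsilon$, with*

$$
\frac c\varepsilon\le t_\varepsilon\le\frac C\varepsilon,
$$

*that separates two regimes.*

1. *(Deflagration.) For $0\le t\le t_\varepsilon$,*
$$c\sqrt\varepsilon\,(1+t)\le X(t)\le C\sqrt\varepsilon\,(1+t).$$
2. *(Detonation.) For all $t\ge s\ge t_\varepsilon$,*
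$$X(t)-X(s)\ge c(t-s)-1,\qquad X(t)\le C(1+t).$$

In particular, the run-up distance $X(t_\varepsilon)$ is of order $\varepsilon^{-1/2}$, and the flame never returns to the slow regime.

### 2.2 General ignition kinetics

For general $F$, we measure the propagation by the bulk burning rate of [5]:

$$
V(t)=\int_{\mathbb R}\omega(t,x)\,dx .
$$

**Theorem 2.2.** *Let $\mathrm{Le}\ge1$, and let $F$ be as in Section 1.1, with*

$$
\theta<\min\Big(1-\frac1\gamma,\ \frac1{\gamma\sqrt{\mathrm{Le}}}\Big).\tag{2.2}
$$

*If $\ell$ is large enough, there are $v,c,C>0$ such that, for all small $\varepsilon$, every solution of (1.1)–(1.2) has the following properties.*

1. *For $t\le c/\sqrt\varepsilon$, the reaction is confined to $|x|\le C\sqrt\varepsilon(1+t)$, and $V(t)<v$.*
2. *We have*
$$\int_0^{C/\varepsilon}V(t)\,\mathbf 1_{V(t)\ge v}\,dt\ge\frac c{\sqrt\varepsilon}.$$

So, by time $C/\varepsilon$, the fuel burnt at rates of order $1$ is at least comparable to all that a slow flame would have consumed.

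*Remark 2.1.* If $\mathrm{Le}\le(\gamma-1)^{-2}$, that is $\mathrm{Le}\le6.25$ when $\gamma=1.4$, then (2.2) reduces to $\theta<1-\gamma^{-1}$. This is exactly the condition for the existence of a detonation wave at $\varepsilon=0$; see [6, 12].

*Remark 2.2.* Several questions remain open. Our $\theta_0$ is not explicit, and we do not prove convergence to a travelling wave. In the generality of Theorem 2.2, we do not show that the fast regime is permanent, and we only locate its onset between $c\varepsilon^{-1/2}$ and $C\varepsilon^{-1}$.

### 2.3 Bibliographical study and discussion

Most rigorous results on (1.1) concern travelling waves. For $\varepsilon=0$, existence and uniqueness are due to Gordon, Kamin and Sivashinsky [12] and to Dkhil [6]. Gordon and Ryzhik [13] construct waves for $\varepsilon>0$ and identify their limit. Ghazaryan, Gordon and Jones [14] prove that the fast wave is unique for small $\varepsilon$. Stability is studied, in part numerically, by Ghazaryan, Lafortune and McLarnan [8, 9].

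As for the Cauchy problem, the direct initiation of a detonation at $\varepsilon=0$ is examined by Brezis, Kamin and Sivashinsky [4] and in [12]. The closest result to ours is that of Gordon [10], who proves quenching for data with small support, and propagation at finite velocity for data with large support. We know of no earlier theorem on (1.1) that exhibits a change in the order of magnitude of the velocity.

We borrow several tools.

- The diagonalisation of Section 3 is that of [11, 13].
- Uniqueness is obtained by transversality, as in the work of Gurevich and Tikhomirov on hysteresis [15].
- In Section 7, we discard the fast component to obtain a slow scalar subsolution, which we then feed into the equation for the fast component. Dietrich and Roquejoffre [7] use this technique for a line of fast diffusion.
- The comparison of heat kernels with different diffusivities is classical; see Martin and Pierre [19].

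Two observations replace the comparison principle in the proof of Theorem 2.1. First, at a low cut-off, a point that has ignited stays ignited, so the fuel burns in order. Second, when the fuel burns in order, a front that has once been fast and then stalls must see a pressure close to $1/2$, or higher. This pressure ignites it again.

### 2.4 Organisation of the paper

Section 3 rewrites the system in terms of heat potentials. In Section 4 we construct the solution and describe the ignited zone. Section 5 bounds the transition time from below, and Section 6 completes the proof of Theorem 2.1. Theorem 2.2 is proved in Section 7. Two lemmas on the heat kernel are gathered in the Appendix.

## 3 Reformulation of the system

From now on $\varepsilon$ is small, and the positive constants $c,C$ never depend on it. Set $\nu=\varepsilon/\mathrm{Le}$, and let $d<1<D$ be the roots of $\kappa^2-\gamma(1+\varepsilon)\kappa+\gamma\varepsilon=0$. System (1.1) gives

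$$
T_t=\gamma\varepsilon T_{xx}+(\gamma-1)P_{xx}+\omega,\qquad P_t=\gamma\varepsilon T_{xx}+\gamma P_{xx}+\omega .
$$

In the unknowns $R=dT+(1-d)P$, $S=DT+(1-D)P$ and $Z=1-Y$, it becomes

$$
R_t-DR_{xx}=S_t-dS_{xx}=Z_t-\nu Z_{xx}=\omega,\qquad T=\lambda R+(1-\lambda)S,\tag{3.1}
$$

where $\lambda=(D-1)/(D-d)$. We have

$$
D=\gamma+O(\varepsilon),\qquad d=\varepsilon+O(\varepsilon^2),\qquad \lambda=1-\gamma^{-1}+O(\varepsilon).
$$

Let $G_\kappa(a,z)=(4\pi\kappa a)^{-1/2}e^{-z^2/4\kappa a}$ for $a>0$, and $G_\kappa=0$ for $a\le0$. The symbol $*$ denotes convolution in space and time, with $\omega$ and $Z$ extended by $0$ for $t<0$. Set $U_\kappa=G_\kappa*\omega$. Then

$$
Z=U_\nu,\qquad T=T^0+\lambda U_D+(1-\lambda)U_d,\tag{3.2}
$$

where

$$
T^0=\lambda d\,e^{Dt\partial_{xx}}T_0+(1-\lambda)D\,e^{dt\partial_{xx}}T_0 .
$$

The last expression is a convex combination. The function $T^0$ is nonnegative and even, and

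$$
T^0_x<0\ \text{ for }t,x>0,\qquad |T^0_t|\le\gamma\|\varphi''\|_\infty\,\ell^{-2}.\tag{3.3}
$$

Let $(W_a)$ be a Brownian motion of variance $2\nu a$. The Feynman–Kac formula reads

$$
Y(t,x)=\mathbb E\exp\Big(-\int_0^tq(t-a,x+W_a)\,da\Big).\tag{3.4}
$$

Hence $0\le Y\le1$ and $0\le\omega\le C$.

Since $q=0$ where $T<\theta$, we also have $\omega\le CT=C(\lambda R+(1-\lambda)S)$. Thus $(R,S)$ is a subsolution of a linear cooperative system. Comparison with exponentials gives

$$
T(t,x)\le Ce^{Ct-|x|}.\tag{3.5}
$$

Finally, fix a smooth nonincreasing function $\psi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $h>0$ we set

$$
G^h_\kappa(a,z)=\psi(a/h)G_\kappa(a,z),\qquad H^h_\kappa=G_\kappa-G^h_\kappa .
$$

We also write $\Phi(u)=\int_0^uG_1(1,z)\,dz$, so that $\Phi(+\infty)=1/2$.

## 4 The ignited zone

In Sections 4 to 6 we assume (2.1), and we set $g_0=g(0)$ and $g_1=\sup g$. We take $\varepsilon$ so small that $1-\lambda\ge1/(2\gamma)$ and $\varepsilon/2\le d\le2\varepsilon$. We take $\ell$ so large that $|T^0_t|\le1$ and

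$$
X_0:=\ell\xi_0\sqrt\varepsilon\ge2\sqrt d .
$$

In Sections 4.1 to 4.3, the constants depend only on $g$, $\gamma$ and $\mathrm{Le}$. In particular, they do not depend on $\theta$.

### 4.1 An approximate problem

We first force ignition to be irreversible. Fix an integer $N\ge1$. We define a function $X$, constant on each interval $[n/N,(n+1)/N)$, by starting from $X(0)=X_0$ and solving (3.1) with

$$
q=g(T)\chi,\qquad \chi(t,x)=\mathbf 1_{|x|<X(t)} .
$$

At the times $t=n/N$, $n\ge1$, we set

$$
X(t)=\max\big(X(t^-),\ \sup\{x:\ T(t,x)\ge\theta\}\big).
$$

Each step is a semilinear problem with a Lipschitz nonlinearity. Its solution is even in $x$, and satisfies (3.2) and (3.4). We put $X(t)=0$ for $t<0$, and we define the ignition time

$$
\tau(x)=\inf\{t\ge0:\ |x|<X(t)\}.
$$

Before time $t$, all the sources lie in $|y|<X(t^-)$. So (3.2) and (3.3) give

$$
T_x(t,x)<0\quad\text{for }t>0,\ x\ge X(t^-).\tag{4.1}
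$$

It follows that $T(\tau(x),x)\ge\theta$ whenever $\tau(x)$ is finite.

### 4.2 The slow flame always advances

**Lemma 4.1.** *There are $c_1,c_2>0$ such that the following holds if $\theta<c_2/(2\gamma)$.*

*(a) $X(t)\ge X(t-2)+\sqrt d$ for $t\ge2$.*

*(b) $Y(s,y)\ge c_1$ if $|y|\ge X(s-40)-2\sqrt d$.*

*(c) $U_d(t,x)\ge c_2b$ if $0<b\le\min(1,t)$ and $|x|\le X(t-b)+\sqrt{db}$.*

*Proof.* By symmetry, we may take $y\ge0$ in (b) and $x\ge0$ in (c).

*Step 1: if (a) holds up to time $s-40$, then (b) holds at time $s$.* Consider the event

$$
W_a\ge2\sqrt d-\sqrt d\,\lfloor(a-40)/2\rfloor\quad\text{for all }a\ge40 .
$$

Its probability is at least some $p>0$ depending only on $\mathrm{Le}$. On this event, $y+W_a\ge X(s-a)$ for $40\le a\le s$. By (3.4), $Y(s,y)\ge pe^{-40g_1}=:c_1$.

*Step 2: if (b) holds up to time $t$, then (c) holds for $x\ge X(t-36)$.* Consider the rectangle

$$
t-b<s<t-b/2,\qquad x-2\sqrt{db}<y<x-\sqrt{db}.
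$$

There we have $-X_0\le y<X(s)$ and $y\ge X(s-40)-2\sqrt d$, so $\omega\ge g_0c_1$. We also have $G_d(t-s,x-y)\ge c/\sqrt{db}$. Integrating over the rectangle gives $U_d(t,x)\ge c_2b$.

*Step 3: proof of (a) and (b).* We show by induction that $X(n)\ge X(n-1)+\sqrt d$ for every integer $n\ge1$. If this holds for the integers below $n$, then (a) holds for $t<n$. So Steps 1 and 2 apply with $t=n$, $b=1$ and $x=X(n-1)+\sqrt d$. They give $T(n,x)\ge(1-\lambda)c_2>\theta$, hence $X(n)\ge x$.

*Step 4: proof of (c) for $x<X(t-36)$.* Here $A=t-\tau(x)\ge36$. For $x<y<x+\sqrt{dA}$, (a) gives

$$
\tau(x)\le\tau(y)\le\tau(x)+2\sqrt A+2 .
$$

For such $y$ and for $\tau(y)<s<\tau(y)+1$, we have $A/2\le t-s\le A$, and $\omega(s,y)\ge g_0c_1$ by (b). On this set, of area $\sqrt{dA}$, we have $G_d(t-s,x-y)\ge c/\sqrt{dA}$. So $U_d(t,x)\ge c_2$, provided that $c_2$ was chosen small enough. $\square$

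### 4.3 Ignition is irreversible

**Lemma 4.2.** *There are $\theta_0,c_3>0$ such that, if $\theta<\theta_0$ and $\ell$ is large, then*

$$
T(t,x)\ge\min\big(2\theta,\ \theta+c_3(t-\tau(x))\big)\quad\text{for }t\ge\tau(x).\tag{4.2}
$$

*Proof.* Since $T(\tau(x),x)\ge\theta$, it is enough to prove that $T_t(t,x)\ge c_3$ whenever $t>\tau(x)$, $Nt\notin\mathbb N$ and $T(t,x)\le2\theta$.

*Step 1: a lower bound for $T_t$ everywhere.* By parabolic regularity, $T_t$ and $Y_t$ are locally in $L^2$, up to $t=0$. In the sense of distributions,

$$
\omega_t=m+\chi\,\partial_t\big(g(T)Y\big),\qquad m=g(T)Y\chi_t\ge0 .
$$

The measure $m$ is carried by the graph of $\tau$, including its part at $t=0$. By Lemma 4.1(b), $m\ge g_0c_1\chi_t$.

The heat potential of a compactly supported $L^2$ function is bounded and continuous. So $T_t$ is continuous when $Nt\notin\mathbb N$, and $M=\sup_{t\le t_1}(T_t)_-$ is finite for every $t_1$. Since $g$ is nondecreasing,

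$$
\omega_t\ge m-g_1|Y_t|-M\operatorname{Lip}g\quad\text{for }t\le t_1 .
$$

For $0<h\le1$ and $\kappa\in\{d,D\}$, we write

$$
\partial_tU_\kappa=G^h_\kappa*\omega_t+\partial_aH^h_\kappa*\omega .
$$

Lemma A.2 and (3.2) then yield

$$
T_t\ge T^0_t+(1-\lambda)\,G_d^h*m-Ch^{1/4}-hM\operatorname{Lip}g-\frac1h\min(T,C).\tag{4.3}
$$

A first choice of $h$, such that $h\operatorname{Lip}g\le1/2$, gives $M\le C$, uniformly in $t_1$.

*Step 2: choice of the constants.* Define $c_3$ by $4c_3=g_0c_1\Phi(1)/(2\gamma)$. Fix a new value of $h$ such that $Ch^{1/4}+hM\operatorname{Lip}g\le c_3$, and set $b=h/2$. Choose $\theta_0$ such that

$$
2\theta_0\le c_3h,\qquad 2\theta_0\le\frac{c_2b}{2\gamma},\qquad 2\theta_0\le1-\frac1\gamma.\tag{4.4}
$$

Finally, take $\ell$ so large that $|T^0_t|\le c_3$. At a point where $T\le2\theta$, inequality (4.3) becomes

$$
T_t\ge(1-\lambda)\,G^h_d*m-3c_3 .
$$

*Step 3: the contribution of the recently ignited points.* Let $x\ge0$, $t>\tau(x)$ and $T(t,x)\le2\theta$. We claim that $a(z)=t-\tau(x-z)$ is nondecreasing on $(0,\sqrt{db})$, with values in $[t-\tau(x),b]$.

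If $t<b$, this holds because $\tau$ is nondecreasing on $(-X_0,\infty)$. If $t\ge b$, then Lemma 4.1(c) and (4.4) force $x>X(t-b)+\sqrt{db}$, and the claim follows again.

Now $G^h_d=G_d$ for $a\le b$. By Lemma A.1,

$$
G^h_d*m\,(t,x)\ge g_0c_1\int_0^{\sqrt{db}}G_d(a(z),z)\,dz\ge g_0c_1\Phi(1).
$$

Therefore $T_t(t,x)\ge4c_3-3c_3=c_3$. $\square$

### 4.4 Back to the original system

From now on $\theta<\theta_0$, $\varphi$ and $\ell$ are fixed, and the constants may depend on them.

**Proposition 4.1.** *Problem (1.1)–(1.2) has a unique solution. There is a continuous nondecreasing function $X$, with $X(0)=X_0$, such that $\{T(t,\cdot)>\theta\}=(-X(t),X(t))$. With $\chi$ and $\tau$ defined from $X$ as above, there is $\mu>0$ such that*

$$
X(t)-X(s)\ge\sqrt d\,\Big(\frac{t-s}2-1\Big)\quad\text{for }0\le s\le t,\tag{4.5}
$$

$$
|Z(t,y)-\chi(t,y)|\le Ce^{-\mu|t-\tau(y)|}\quad\text{for }t\ge0,\ y\in\mathbb R.\tag{4.6}
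$$

*Proof. Step 1: existence.* By (4.2), the approximate solutions satisfy $T\ge\theta$ wherever $q>0$. So they obey (3.5), and the functions $X$ are locally bounded, uniformly in $N$. The functions $T$ and $Y$ are equicontinuous, since the sources are bounded.

Along a subsequence $N\to\infty$, the functions $T$ and $Y$ converge locally uniformly. By Helly's theorem, we may assume that the functions $X$ converge to a right-continuous nondecreasing function at each of its points of continuity. The limit solves (3.1) with $q=g(T)\chi$, and it satisfies (4.1) and (4.5).

The definition of the scheme gives $T(t,x)\le\theta$ for $|x|\ge X(t)$. Inequality (4.2) gives $T(t,x)>\theta$ if $|x|<X(s)$ for some $s<t$.

If $X$ jumped at a time $t>0$, then $T(t,\cdot)$ would equal $\theta$ on $(X(t^-),X(t))$. This contradicts (4.1). Likewise $X(0^+)=X_0$, because $T_0<\theta$ on $(X_0,\infty)$. So $X$ is continuous, $\chi=\mathbf 1_{T>\theta}$, and we have a solution of (1.1).

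*Step 2: uniqueness.* In this step the constants may depend on $\varepsilon$ and on a final time $t_1$. The function $T_x$ is continuous on $[0,t_1]\times\mathbb R$. We have $T_x(t,X(t))<0$, by (4.1) and the assumption on $\varphi$. Moreover, $T\ne\theta$ off the curves $\pm X$, and (3.5) holds. Hence there is $e_0>0$ such that

$$
\big|\{x:\ |T(t,x)-\theta|\le e\}\big|\le Ce\quad\text{for }0\le e\le e_0,\ 0\le t\le t_1 .
$$

Let $(\tilde T,\tilde P,\tilde Y)$ be another solution, and set

$$
e(t)=\|(T-\tilde T)(t)\|_\infty+\|(Y-\tilde Y)(t)\|_\infty .
$$

Then $|\omega-\tilde\omega|\le Ce(t)+C\mathbf 1_{|T-\theta|\le e(t)}$, and the last term can be absorbed in the first when $e(t)>e_0$. By (3.2),

$$
e(t)\le C\int_0^t\big(1+(t-s)^{-1/2}\big)e(s)\,ds .
$$

So $e\equiv0$.

*Step 3: proof of (4.6).* Let $y\ge0$ and $r>0$. If $t=\tau(y)-r\ge0$, then (4.5) gives $X(t-a)\le y-\sqrt d((r+a)/2-1)$ for $0\le a\le t$. By (3.4),

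$$
Z(t,y)\le\mathbb P\Big(\exists a\ge0:\ W_a\le-\sqrt d\big(\tfrac{r+a}2-1\big)\Big)\le Ce^{-\mu r}.
$$

If $t=\tau(y)+r$, then $X(t-a)\ge y+\sqrt d(r/4-1)$ for $0\le a\le r/2$. Hence

$$
Y(t,y)\le e^{-g_0r/2}+\mathbb P\Big(\max_{a\le r/2}|W_a|\ge\sqrt d\big(\tfrac r4-1\big)\Big)\le Ce^{-\mu r}.\qquad\square
$$

## 5 Lower bound on the transition time

**Proposition 5.1.** *There is $c_4>0$ such that*

$$
X(t)-X(s)\le C\sqrt\varepsilon\,(1+t-s)\quad\text{for }0\le s\le t\le c_4/\varepsilon.\tag{5.1}
$$

*Proof.* Let $t^*$ be the supremum of the times up to which $U_D\le\theta/4$. Set $b=\min(1,\theta/(4g_1))$. Since $U_D\le g_1t$, we have $t^*\ge b$.

Let $t+b\le t^*$ and $x\ge X(t)+k\sqrt d$, with $k$ large. We estimate the terms of (3.2) at $(t+b,x)$. The sources at times in $[t,t+b]$ contribute at most $g_1b\le\theta/4$ to $U_d$. By (4.5), the sources at time $t-r$ lie at distance at least $\sqrt d(k-1+r/2)$ from $x$. Altogether, they contribute at most

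$$
g_1\int_0^\infty\exp\Big(-\frac{(k-1+r/2)^2}{4(1+r)}\Big)dr .
$$

Similarly, since $T_0$ is supported in $|y|\le C\sqrt d$,

$$
T^0(t+b,x)\le d\,\varphi(0)+\varphi(0)\exp\Big(-\frac{(k-C+t/2)^2}{4(1+t)}\Big).
$$

We fix $k$, independently of $t$ and $\varepsilon$, so that the last two bounds add up to less than $\theta/2$. Then $T(t+b,x)<\theta$, and so $X(t+b)\le X(t)+k\sqrt d$. This proves the inequality in (5.1) for $t\le t^*$.

For such $t$, and for each integer $j\ge0$, the set where $t-\tau(y)\in[j,j+1]$ has measure at most $C\sqrt\varepsilon$. By (4.6),

$$
V(t)\le C\int_{|y|<X(t)}e^{-\mu(t-\tau(y))}\,dy\le C\sqrt\varepsilon .
$$

Consequently, for $t\le t^*$,

$$
U_D(t,x)\le\int_0^t\frac{V(s)}{\sqrt{4\pi D(t-s)}}\,ds\le C\sqrt{\varepsilon t}.
$$

It follows that $t^*\ge c_4/\varepsilon$. $\square$

## 6 The detonation

### 6.1 A front that has been fast cannot stall

**Lemma 6.1.** *There are $B\ge1$ and $K_0>0$, independent of $\varepsilon$, with the following property. If $0\le s\le t-B$ and $X(t)-X(s)\ge K_0\sqrt{t-s}$, then*

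$$
X(t)>X(t-B)+1 .
$$

*Proof.* Assume instead that $X(t)\le X(t-B)+1$. Set $x=X(t)$ and $H=H^B_D$. Since $\psi'\le0$,

$$
D\,\partial_{zz}H=(1-\psi(a/B))\,\partial_aG_D\le\partial_aH .
$$

Using $\omega=Z_t-\nu Z_{xx}\ge0$ and $Z\ge0$, we obtain

$$
U_D\ge H*\omega=(\partial_aH-\nu\partial_{zz}H)*Z\ge\Big(1-\frac\nu D\Big)\,\partial_aH*Z .
$$

We now replace $Z$ by $\chi$. We have $|\partial_aH(a,z)|\le C(B+z^2)^{-3/2}$. By (4.6), the integral of $|Z-\chi|$ in time is bounded, uniformly in $y$. Therefore

$$
|\partial_aH*(Z-\chi)|\le C\int_{\mathbb R}\frac{dz}{(B+z^2)^{3/2}}\le\frac CB .
$$

For $X(s)<y<X(t-B)$, the age $t-\tau(y)$ belongs to $[B,t-s]$, and it is a nondecreasing function of $x-y$. Since $H=G_D$ for $a\ge B$, Lemma A.1 gives

$$
\begin{aligned}
\partial_aH*\chi\,(t,x)&=\int_{\mathbb R}H(t-\tau(y),x-y)\,dy\\
&\ge\int_{X(s)}^{X(t-B)}G_D(t-\tau(y),x-y)\,dy\\
&\ge\Phi\Big(\frac{K_0}{\sqrt D}\Big)-\Phi\Big(\frac1{\sqrt{DB}}\Big).
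\end{aligned}
$$

Hence

$$
\theta=T(t,x)\ge\lambda\Big(1-\frac\nu D\Big)\Big[\Phi\Big(\frac{K_0}{\sqrt D}\Big)-\Phi\Big(\frac1{\sqrt{DB}}\Big)-\frac CB\Big].
$$

As $B,K_0\to\infty$ and $\varepsilon\to0$, the right-hand side tends to $(1-\gamma^{-1})/2$. By (4.4), this limit is larger than $\theta$, a contradiction. $\square$

### 6.2 End of the proof of Theorem 2.1

Existence, uniqueness, the shape of the ignited zone and the decay of $Y$ are contained in Proposition 4.1. Set $K=K_0+2+K_0^2B/4$. Let $t_\varepsilon$ be the smallest time $t$ for which there is $s\in[0,t-B]$ with

$$
X(t)-X(s)\ge K\sqrt{t-s}.\tag{6.1}
$$

*Step 1: the size of $t_\varepsilon$.* By (4.5), inequality (6.1) holds with $s=0$ and $t=C/\varepsilon$, for $C$ large. As $X$ is continuous, $t_\varepsilon$ is well defined, and $t_\varepsilon\le C/\varepsilon$.

On the other hand, if $t\le c_4/\varepsilon$ and $t-s\ge B$, then (5.1) gives

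$$
X(t)-X(s)\le2C\sqrt{c_4}\,\sqrt{t-s}.
$$

Reducing $c_4$ if necessary, we obtain $t_\varepsilon\ge c_4/\varepsilon$.

*Step 2: before $t_\varepsilon$.* The lower bound on $X$ follows from (4.5) and $X_0\ge2\sqrt d$. The upper bound follows from (5.1) when $t\le c_4/\varepsilon$. When $c_4/\varepsilon\le t\le t_\varepsilon$, the definition of $t_\varepsilon$ gives

$$
X(t)\le X_0+K\sqrt t\le C\sqrt\varepsilon\,(1+t).
$$

*Step 3: after $t_\varepsilon$.* We claim that

$$
X(t)>X(t-B)+1\quad\text{for all }t\ge t_\varepsilon.\tag{6.2}
$$

Let $s$ be such that (6.1) holds at $t_\varepsilon$, and put $A=t_\varepsilon-s\ge1$. We argue by induction over intervals of length $B$. Let $t=t_\varepsilon+r$ with $r\ge0$, and assume that (6.2) holds on $[t_\varepsilon,t-B]$. This assumption is void if $r<B$.

Then $X(t)\ge X(t_\varepsilon)+r/B-2$. Since $K_0\sqrt r\le r/B+K_0^2B/4$, we find

$$
X(t)-X(s)\ge K\sqrt A+\frac rB-2\ge K_0\big(\sqrt A+\sqrt r\big)\ge K_0\sqrt{t-s}.
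$$

Lemma 6.1 gives (6.2) at time $t$, and the claim is proved.

It follows that $X(t)-X(t')\ge(t-t')/B-1$ for $t\ge t'\ge t_\varepsilon$. Finally, $X(t)\le C(1+t)$ is a consequence of (3.5). $\square$

## 7 General ignition kinetics

We now drop (2.1), and consider any solution of (1.1)–(1.2).

### 7.1 A long interval cannot be burnt at low rates

The next proposition holds for every Lewis number.

**Proposition 7.1.** *Assume that $\theta<1-\gamma^{-1}$. There are $v,\delta,K,c>0$, independent of $\varepsilon$, with the following property. If $t\ge1$, $L\ge K\sqrt t$ and $Y(t,\cdot)\le\delta$ on $[-L,L]$, then*

$$
\mathcal M:=\int_0^tV(s)\,\mathbf 1_{V(s)\ge v}\,ds\ge cL .
$$

*Proof.* Fix $\rho<1$ such that $(1-\gamma^{-1})\rho>\theta$, and set $\sigma=(1-\rho)/5$. By (3.2), there is $q_0>0$ such that $q\ge q_0$ wherever $U_D\ge\rho$. Let $v\le1$, and split

$$
\omega=\omega^-+\omega^+,\qquad \omega^-(s,x)=\omega(s,x)\mathbf 1_{V(s)<v}.
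$$

*Step 1: the potential of $\omega^-$ varies slowly.* Set $U=G_D*\omega^-$ and $\bar U=e^{\partial_{xx}}U$. We have $\|\omega^-(s)\|_{L^1}\le v$ for every $s$. The sup norms of $G_1(1+Da,\cdot)-G_1(Da,\cdot)$ and of $\partial_{zz}G_1(1+Da,\cdot)$ are integrable over $a>0$. Moreover, $\bar U_t=D\bar U_{xx}+e^{\partial_{xx}}\omega^-$. Hence

$$
|\bar U-U|+|\bar U_{xx}|+|\bar U_t|\le Cv .
$$

Since $\bar U\ge0$, this also gives $\bar U_x^2\le Cv\bar U$.

Take $v$ so small that $|\bar U-U|\le\sigma$. Let $\Xi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\rho+\sigma]$ and to $1$ on $[\rho+2\sigma,\infty)$. Set $\eta=\Xi(\bar U)$. Then $\eta$ vanishes initially, and:

- on the support of $\eta$ we have $U_D\ge\rho$, and so $Y\le\omega/q_0$;
- $\eta=1$ wherever $U\ge1-2\sigma$.

The function $(U-1+2\sigma)_+$ is therefore a subsolution of $u_t-Du_{xx}=\eta\omega$. Consequently,

$$
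U_D\le1-2\sigma+G_D*(\eta\omega+\omega^+).\tag{7.1}
$$

*Step 2: little fuel burns where $\eta>0$.* Let $0<\delta<1$ and

$$
w(x)=\frac1{\cosh(x/(\delta L))},\qquad I=\int_0^t\!\!\int_{\mathbb R}w\,\omega .
$$

Take $K$ so large that $\delta L\ge1$ and $Dt\le\delta(\delta L)^2$. We have $|w'|\le w/(\delta L)$ and $|w''|\le w/(\delta L)^2$. Hence

$$
e^{-\delta}w\le e^{\kappa a\partial_{xx}}w\le e^\delta w\quad\text{for }0<\kappa\le D,\ 0\le a\le t.\tag{7.2}
$$

Multiply the equation for $Y$ by $\eta w$, and integrate. Using Step 1, we get

$$
\int_0^t\!\!\int\eta w\,\omega\le\int_0^t\!\!\int\big|(\eta w)_t+\nu(\eta w)_{xx}\big|\,Y\le C(v+\varepsilon)I,\tag{7.3}
$$

where $C$ does not depend on $\delta$ or $v$.

*Step 3: conclusion.* Integrate (7.1) at time $t$ against $w$. By (7.2) and (7.3),

$$
e^{-\delta}I\le(1-2\sigma)\int w+e^\delta\big(C(v+\varepsilon)I+\mathcal M\big).
$$

On the other hand, $\int_{-L}^Lw\ge(1-\delta)\int w$. Since $Z=U_\nu$, (7.2) gives

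$$
I\ge e^{-\delta}\int wZ(t,\cdot)\ge e^{-\delta}(1-\delta)^2\int w .
$$

If $\delta$, $v$ and $\varepsilon$ are small compared with $\sigma$, these two inequalities imply

$$
e^\delta\mathcal M\ge\sigma\int w=\sigma\pi\delta L.\qquad\square
$$

### 7.2 The slow flame as a subsolution

We use the following theorem of Kanel' [16] and Aronson–Weinberger [1]. Let $0<\zeta_1<\zeta_2<1$. Let $k$ be smooth, zero on $[0,\zeta_1]\cup\{1\}$ and positive on $(\zeta_1,1)$. Then there are $l,c_0>0$ such that the solution of

$$
z_t=z_{xx}+k(z),\qquad z(0,\cdot)=\zeta_2\mathbf 1_{[-l,l]},
$$

satisfies $\min_{|x|\le c_0t}z(t,x)\to1$ as $t\to\infty$.

**Lemma 7.1.** *Under the assumptions of Theorem 2.2, let $\ell$ be large. There is $c>0$ such that, for every $\delta>0$, there is $t_\delta$, independent of $\varepsilon$, with*

$$
Y(t,x)\le\delta\quad\text{for }t_\delta\le t\le\varepsilon^{-2},\ |x|\le c\sqrt\varepsilon\,t .
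$$

*Proof.* We first show that, uniformly for $t\le\varepsilon^{-2}$ and $x\in\mathbb R$,

$$
U_d\ge Z/\sqrt{\mathrm{Le}}-o(1)\quad\text{as }\varepsilon\to0.\tag{7.4}
$$

If $\mathrm{Le}>1$, then $d\ge\nu$, so $G_\nu\le\sqrt{d/\nu}\,G_d$, and (7.4) follows.

If $\mathrm{Le}=1$, we convolve the identity $d\,\omega=\nu(Z_t-dZ_{xx})+(d-\nu)Z_t$ with $G_d$. This gives

$$
U_d-Z=\Big(1-\frac\nu d\Big)\big(G_d*Z_t-Z\big).
$$

By Lemma A.2(iii), the right-hand side is $O(\varepsilon\log(2+t))$.

Fix $\zeta_1<\zeta_2$ in $(\theta\gamma\sqrt{\mathrm{Le}},1)$. We have $T\ge(1-\lambda)U_d$. So, by (7.4), there is $q_1>0$ such that $q\ge q_1$ wherever $Z\ge\zeta_1$. Choose $k$ as above, with $k(z)\le q_1(1-z)$. Then

$$
Z_t-\nu Z_{xx}\ge k(Z)\quad\text{for }t\le\varepsilon^{-2}.
$$

It remains to start the flame. Fix $\theta'\in(\theta,\varphi(0))$, and $q_2>0$ such that $q\ge q_2$ where $T\ge\theta'$. Choose $t_0$, and then $l'$, so that

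$$
e^{-q_2t_0}+\mathbb P\Big(\max_{a\le t_0}|W_a|\ge l'\sqrt\nu\Big)\le1-\zeta_2 .
$$

For $\ell$ large, (3.3) gives $T\ge T^0\ge\theta'$ when $t\le t_0$ and $|x|\le(l+l')\sqrt\nu$. By (3.4), $Z(t_0,x)\ge\zeta_2$ for $|x|\le l\sqrt\nu$. The scalar comparison principle now yields $Z(t,x)\ge z(t-t_0,x/\sqrt\nu)$ for $t_0\le t\le\varepsilon^{-2}$. $\square$

### 7.3 End of the proof of Theorem 2.2

Let $v,\delta,K$ be given by Proposition 7.1. Take $t=C/\varepsilon$ and $L=c\sqrt\varepsilon\,t$, with $c$ as in Lemma 7.1. Then $L/\sqrt t=c\sqrt C\ge K$ if $C$ is large, and $Y(t,\cdot)\le\delta$ on $[-L,L]$. Proposition 7.1 gives the second assertion.

For the first assertion, let $t^*$ be the supremum of the times up to which $R\le\theta/2$. For $t\le t^*$, the reaction takes place only where $S\ge\theta/2$. Hence $\omega\le CS$, and

$$
S(t,x)\le C\exp\big(Ct-|x|/\sqrt\varepsilon\big).
$$

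So the reaction is confined to $|x|\le C\sqrt\varepsilon(1+t)$, and $V(t)\le C\sqrt\varepsilon(1+t)$. By (3.4), the total burnt mass satisfies

$$
\int_0^tV=\int Z(t,x)\,dx\le C\sqrt\varepsilon(1+t)+C\sqrt{\nu t}\le C\sqrt\varepsilon(1+t).
$$

Separating the sources according to whether their age exceeds $a$, we get

$$
U_D\le Ca+a^{-1/2}\int_0^tV\quad\text{for every }a>0 .
$$

Optimising in $a$ gives $R\le C\varepsilon+C(\sqrt\varepsilon(1+t))^{2/3}$ for $t\le t^*$. Thus $t^*\ge c/\sqrt\varepsilon$. Reducing $c$, we also have $V(t)<v$ for $t\le c/\sqrt\varepsilon$. $\square$

## Appendix: two lemmas on the heat kernel

The first lemma is a one-sided form of the classical jump relation for heat potentials.

**Lemma A.1.** *Let $0\le z_0\le z_1$ and $0<a_0\le a_1$. Let $a:(z_0,z_1)\to[a_0,a_1]$ be nondecreasing. Then*

$$
\int_{z_0}^{z_1}G_\kappa(a(z),z)\,dz\ge\Phi\Big(\frac{z_1}{\sqrt{\kappa a_1}}\Big)-\Phi\Big(\frac{z_0}{\sqrt{\kappa a_0}}\Big).
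$$

*Proof.* Set

$$
u(z)=\frac{z_0}{\sqrt{\kappa a_0}}+\int_{z_0}^z\frac{dz'}{\sqrt{\kappa a(z')}} .
$$

Since $a$ is nondecreasing, $u(z)\ge z/\sqrt{\kappa a(z)}$. Since $G_1(1,\cdot)$ decreases on $\mathbb R_+$, it follows that $G_\kappa(a(z),z)\ge G_1(1,u(z))\,u'(z)$. We integrate, and use $u(z_1)\ge z_1/\sqrt{\kappa a_1}$. $\square$

**Lemma A.2.** *Let $\omega\ge0$ be bounded, and assume that $Z=1-Y=G_\nu*\omega$ takes its values in $[0,1]$. Let $\kappa\in\{d,D\}$ and $0<h\le1$. There is $C$, depending only on $\|\omega\|_\infty$, $\gamma$ and $\mathrm{Le}$, such that:*

*(i) $G^h_\kappa*|Y_t|\le Ch^{1/4}$;*

*(ii) $\partial_aH^h_\kappa*\omega\ge-h^{-1}\min(U_\kappa,C)$;*

*(iii) $|G_\kappa*Z_t|\le C\log(2+t)$.*

*Proof.* (i) The function $Z(t,\sqrt\nu\,\xi)$ is bounded, and solves the heat equation on $\mathbb R^2$ with a bounded source. By the interior $L^2$ estimate, its time derivative is bounded in $L^2$ of every unit square. Since $\nu\le C\kappa$, it follows that

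$$
\|Y_t\|_{L^2((t-1,t)\times J)}\le C\kappa^{1/4}
$$

for every interval $J$ of length $\sqrt\kappa$. On the other hand, the $L^2$ norm of $G^h_\kappa$ on $(0,1)\times(j\sqrt\kappa,(j+1)\sqrt\kappa)$ is at most $Ch^{1/4}\kappa^{-1/4}e^{-|j|}$. We apply the Cauchy–Schwarz inequality and sum over $j\in\mathbb Z$.

(ii) We have $\partial_aG_\kappa\ge-G_\kappa/(2a)$, the model case of the Li–Yau inequality [18]. Since $\psi'\le0$, and $H^h_\kappa=0$ for $a\le h/2$, this gives $\partial_aH^h_\kappa\ge-G_\kappa/h$. That proves the bound by $U_\kappa$. For the other one, we write

$$
\partial_aH^h_\kappa*\omega=\big((\partial_a-\nu\partial_{zz})\partial_aH^h_\kappa\big)*Z .
$$

The kernel on the right has $L^1$ norm at most $C\int_{h/2}^\infty a^{-2}\,da\le C/h$.

(iii) We write $G_\kappa*Z_t=G^1_\kappa*Z_t+\partial_aH^1_\kappa*Z$. The first term is bounded by (i). For the second, we use $\|\partial_aH^1_\kappa(a,\cdot)\|_{L^1}\le C/(1+a)$. $\square$

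The interior estimate in (i), and the parabolic regularity used elsewhere in the paper, can be found in [17, Chapter IV].
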